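\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\size}{size}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\PP}{\mathcal P}
\newcommand{\tr}{\mathsf T}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\normmax}[1]{\lVert #1\rVert_{\max}}
\title{A Short Proof of the Uniform Bound on Strategy Length\\ in the Water Transport Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Tao and Yang: on an
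$n$-vertex graph, every product of connected-set averaging operators is a
convex combination of such products with at most $n^{(2+o(1))n}$ factors. The
proof recovers their explicit bound and needs neither tree coordinates nor
total nonnegativity. Paths, the hardest case of the original argument, are
settled by one three-term identity, which lowers the bound for them to
$2^{n-1}-1$.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph on $n$ vertices. Call a nonempty set
$S\subseteq V$ \emph{connected} if $G[S]$ is connected. The \emph{averaging
operator} $A_S$ on $\R^V$ sets each coordinate in $S$ equal to the mean over
$S$ and fixes the other coordinates. A \emph{strategy} is a sequence
$\sigma=(S_1,\ldots,S_k)$ of connected sets, where $k\ge0$. Its operator and
its length are
\[
 A_\sigma=A_{S_k}\cdots A_{S_1},\qquad |\sigma|=k.
\]
Given weights $\omega\in\R_{\ge0}^V$ and a target $v_\ast\in V$, the water
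transport problem is to maximize $(A_\sigma\omega)_{v_\ast}$ over all
strategies.

The problem grew out of H\"aggstr\"om's work on the Deffuant
model~\cite{Haggstrom2012} and was taken up by H\"aggstr\"om and
Hirscher~\cite{HH2015}. That the maximum is attained was shown by Gollin et
al.~\cite{GHH} and, independently, by Vilkas~\cite{Vilkas2025}. Answering a
question from~\cite{GHH}, Tao and Yang~\cite{TY2026} bounded the length of a
shortest optimal strategy by an explicit function of $n$. Chen, Tao, and
Tao~\cite{CTT2026} then showed that no bound in terms of the maximum degree is
possible. The purpose of this paper is to simplify the proof of the theorem of
Tao and Yang.

\subsection{Main results}

For $d\ge0$, put
\[
 \PP_d(G)=\conv\{A_\sigma:|\sigma|\le d\},\qquad
 \PP(G)=\bigcup_{d\ge0}\PP_d(G).
\]
Thus $\PP(G)$ is the convex hull of all strategy operators.

\begin{theorem}[Tao and Yang {\cite[Theorem~1.1]{TY2026}}]\label{thm:main}
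There are explicit integers $L_n$, given in \eqref{eq:bound}, such that every
graph $G$ on $n$ vertices satisfies
\[
 \PP(G)=\PP_{L_n}(G).
\]
Consequently $\PP(G)$ is a rational polytope. Moreover, for $n\ge2$,
\begin{equation}\label{eq:estimate}
 L_n\le16^{n-2}\left(\frac{n!}{2}\right)^2\lceil\log_2n\rceil^{n-2}
 =\exp\bigl(2n\log n+n\log\log n+O(n)\bigr)=n^{(2+o(1))n}.
\end{equation}
\end{theorem}

Our sequence $L_n$ is, term by term, no larger than the one in~\cite{TY2026}.
Since a linear functional on a polytope is maximized at an extreme point, the
bound passes to water transport.

\begin{corollary}[{\cite[Corollary~1.2]{TY2026}}]\label{cor:water}
For any weights and any target on an $n$-vertex graph, some strategy of length
at most $L_n$ is optimal.
\end{corollary}

For paths the proof gives a much smaller bound than \eqref{eq:estimate}.

\begin{theorem}\label{thm:path}
If $G$ is a path on $n$ vertices, then $\PP(G)=\PP_{2^{n-1}-1}(G)$.
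\end{theorem}

This is a statement about all linear functionals of the operator. For a single
target on a path, two operations are known to
suffice~\cite[Example~4.7]{Vilkas2025}.

\subsection{Proof outline}

We keep the induction of~\cite{TY2026}. A long strategy either has a long
segment that splits over two smaller graphs, or its operator is close to the
complete averaging matrix $J$. In the second case Tao and Yang write the
operator as a convex combination of short ones. Most of their proof goes into
this step: it uses coordinates indexed by the cuts of a spanning tree, a sign
reversal for each coordinate, and, for paths, total nonnegativity together with
perturbation and angle estimates for the monotone cone.

The main change is to allow convex decompositions that do not shorten a
strategy, provided that they lower the total size of its sets in at least one
term. Strategies admitting no such decomposition are called reduced, and they
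account for all extreme points. On a path, one identity shows that a reduced
strategy uses its largest vertex only once, so paths need no analysis near $J$
at all. For other connected graphs we use three non-cut vertices, as Tao and
Yang do, but only to reverse a single direction. Averaging over a growing chain
of connected sets then produces all the remaining directions.

The argument for paths is modeled on Jones's proof that the largest generator
occurs only once in a reduced Temperley--Lieb word
\cite[Section~4.1]{Jones1983}. Convex identities were used to exclude extreme
points of polytopes of reachable states by Hay, Schiff, and
Fisch~\cite{HSF2017}. No result from the cited papers is assumed below.

\section{Bounding reduced strategies}\label{sec:reduced}

This section derives both theorems from two propositions, which are proved in
Sections~\ref{sec:nonpath} and~\ref{sec:path}.

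\subsection{Reduced strategies}

Write $\norm{\cdot}$ for the Euclidean norm and $\normmax{M}$ for the largest
absolute value of an entry of $M$. With $e_v$ the coordinate vector at $v$, set
\[
 J=\frac1n\one\one^{\tr},\qquad u_v=(I-J)e_v=e_v-\frac1n\one.
\]
The operator $A_S$ is the orthogonal projection onto the vectors that are
constant on $S$. In particular $A_SJ=JA_S=J$, and
\begin{equation}\label{eq:rules}
 A_SA_T=A_TA_S\quad\text{if }S\cap T=\varnothing,\qquad
 A_SA_T=A_TA_S=A_T\quad\text{if }S\subseteq T.
\end{equation}

The \emph{size} of $\sigma=(S_1,\ldots,S_k)$ is
$\size(\sigma)=|S_1|+\cdots+|S_k|$. A \emph{reduction} of $\sigma$ is a finite
convex decomposition
\[
 A_\sigma=\sum_j\lambda_jA_{\tau_j},\qquad
 \lambda_j>0,\qquad\sum_j\lambda_j=1,
\]
in which the strategies $\tau_j$ satisfy $|\tau_j|\le|\sigma|$ for \emph{all}
$j$ and $\size(\tau_j)<\size(\sigma)$ for \emph{some} $j$. A strategy is
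\emph{reduced} if it has no reduction. No term of a reduced strategy can be
deleted without changing the operator; in particular, no term is a singleton.
A \emph{window} of a strategy is a block of consecutive terms.

\begin{lemma}\label{lem:reduced}
Every window of a reduced strategy is reduced. If every reduced strategy on
$G$ has length at most $L$, then $\PP(G)=\PP_L(G)$.
\end{lemma}

\begin{proof}
A reduction of a window, multiplied by the operators of the terms before and
after it, is a reduction of the whole strategy. This proves the first claim.

Let $M$ be an extreme point of the polytope $\PP_d(G)$. Among the strategies of
length at most $d$ with operator $M$, choose $\sigma$ of least size. In a
reduction of $\sigma$, every $A_{\tau_j}$ would lie in $\PP_d(G)$ and hence
equal $M$, contradicting the choice of $\sigma$. So $\sigma$ is reduced and
$M\in\PP_L(G)$. Therefore $\PP_d(G)\subseteq\PP_L(G)$ for every $d$.
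\end{proof}

\subsection{Connected windows}

A \emph{cut} is a partition of $V$ into two nonempty parts. A set
\emph{crosses} the cut if it meets both parts, and a window is \emph{connected}
if every cut is crossed by one of its sets. The next lemma is a weaker form of
\cite[Lemmas~2.2 and~2.3]{TY2026} that admits a shorter proof. The idea of
considering the first crossing of a cut is due to Nedi\'c et
al.~\cite{NOOT2009}.

\begin{lemma}\label{lem:mixing}
If $n\ge2$ and $\sigma$ is a concatenation of $q$ connected windows, then
\[
 \normmax{A_\sigma-J}\le e^{-q/n^2}.
\]
\end{lemma}

\begin{proof}
Apply one connected window $(S_1,\ldots,S_k)$, with operator $R$, to a vector
$x\perp\one$. Let $K_t$ be the smallest real interval containing the values on
$S_t$ just before step $t$, and let $\ell_t$ be its length. Step $t$ lowers the
squared norm by the sum of the squared deviations of these values from their
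mean, which is at least $\ell_t^2/2$. Hence
\[
 \sum_t\ell_t^2\le2\bigl(\norm x^2-\norm{Rx}^2\bigr).
\]

Let $\alpha<\beta$ be consecutive values taken by $x$. Until the cut between
$\{v:x_v\le\alpha\}$ and $\{v:x_v\ge\beta\}$ is crossed, the values stay at
most $\alpha$ on the first part and at least $\beta$ on the second. So
$[\alpha,\beta]\subseteq K_t$ for the first set $S_t$ crossing this cut. Thus at
most $n-1$ of the intervals $K_t$ cover $[\min x,\max x]$. If this last interval
has length $D$ and midpoint $c$, then $D^2\le n\sum_t\ell_t^2$ by the
Cauchy--Schwarz inequality. Since $x\perp\one$,
\[
 \norm x^2\le\norm{x-c\one}^2\le\frac{nD^2}4
 \le\frac{n^2}2\bigl(\norm x^2-\norm{Rx}^2\bigr).
\]
Therefore $\norm{Rx}\le(1-2/n^2)^{1/2}\norm x\le e^{-1/n^2}\norm x$. As
$Rx\perp\one$, this can be iterated over the $q$ windows. Column $v$ of
$A_\sigma-J$ is $A_\sigma u_v$, and $\norm{u_v}\le1$, so the lemma follows.
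\end{proof}

\subsection{The uniform bound}

The two propositions that we need are the following.

\begin{proposition}\label{prop:nonpath}
Let $G$ be a connected $n$-vertex graph other than a path. Every strategy
operator $M$ with $\normmax{M-J}\le n^{-7}$ belongs to $\PP_6(G)$.
\end{proposition}

\begin{proposition}\label{prop:path}
A reduced strategy on an $n$-vertex path has length at most $2^{n-1}-1$.
\end{proposition}

Proposition~\ref{prop:path} and Lemma~\ref{lem:reduced} give
Theorem~\ref{thm:path}. For general graphs, let $q_n=\lceil7n^2\log n\rceil$,
where $\log$ is the natural logarithm, and define
\begin{equation}\label{eq:bound}
 L_1=0,\qquad L_2=1,\qquad L_n+1=q_n(L_{n-1}+1)\quad(n\ge3).
\end{equation}
Then $L_n\ge2L_{n-1}+1$ for $n\ge2$, and so $L_n\ge2^{n-1}-1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming
Propositions~\ref{prop:nonpath} and~\ref{prop:path}]
By Lemma~\ref{lem:reduced}, it is enough to show that reduced strategies on
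$n$-vertex graphs have length at most $L_n$. We use induction on $n$.
Proposition~\ref{prop:path} covers all paths, and on an edgeless graph only the
empty strategy is reduced. We may therefore assume that $n\ge3$ and that $G$ is
not a path.

If the claim fails, then passing to a window gives a reduced strategy $\sigma$
of length exactly $L_n+1$. Divide it into $q_n$ windows of length $L_{n-1}+1$.
Suppose that one of these windows has no set crossing some cut $V=U\cup W$. By
\eqref{eq:rules}, we can move its sets inside $U$ ahead of its sets inside $W$
without changing its operator, length, or size. The rearranged window is still
reduced, and hence so are its two parts. They are also reduced as strategies on
$G[U]$ and $G[W]$, since a reduction on an induced subgraph is also a reduction
on $G$. By induction,
\[
 L_{n-1}+1\le L_{|U|}+L_{|W|}.
\]
This is impossible: the right side equals $L_{n-1}$ if $U$ or $W$ is a
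singleton, and otherwise it is at most $2L_{n-2}\le L_{n-1}$.

So all $q_n$ windows are connected, which forces $G$ to be connected.
Lemma~\ref{lem:mixing} gives $\normmax{A_\sigma-J}\le n^{-7}$, and
Proposition~\ref{prop:nonpath} writes $A_\sigma$ as a convex combination of
operators of strategies with at most six terms. These strategies have length
and size at most $6n$, whereas
\[
 6n<q_n\le|\sigma|\le\size(\sigma).
\]
We have found a reduction of $\sigma$, and this contradiction completes the
induction.

Finally, $7\log2<5$ gives $q_j\le5j^2\lceil\log_2j\rceil$, so for $n\ge2$
\[
 L_n+1=2\prod_{j=3}^nq_j
 \le2\cdot5^{n-2}\left(\frac{n!}2\right)^2\lceil\log_2n\rceil^{n-2}.
\]
This implies the inequality in \eqref{eq:estimate} for $n\ge3$; for $n=2$ both
of its sides equal $1$. The asymptotic form follows from Stirling's formula.
\end{proof}

The sequence in~\cite{TY2026} has the same initial values and obeys
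$L'_n=8n^2\lceil\log_2n\rceil(L'_{n-1}+1)$. The bound on $q_j$ thus also shows
that $L_n\le L'_n$ for all $n$.

\section{Graphs other than paths: one reversed direction}\label{sec:nonpath}

Proposition~\ref{prop:nonpath} is a version of
\cite[Proposition~4.3]{TY2026} with a smaller radius. The first paragraph of
the proof reproduces the argument of \cite[Lemma~4.1]{TY2026}.

\begin{proof}[Proof of Proposition~\ref{prop:nonpath}]
There are distinct vertices $a,b,c$ such that $G-a$, $G-b$, and $G-c$ are
connected. If $G$ is a cycle, any three vertices will do. Otherwise some vertex
has degree at least three. A spanning tree containing all edges at that vertex
has at least three leaves, and we take three of them.

For $v\in\{a,b,c\}$, the operator $E_v=A_{V\setminus\{v\}}$ projects
orthogonally onto the span of $\one$ and $u_v$. We have $u_v\perp\one$,
$\norm{u_v}^2=(n-1)/n$, and $\langle u_v,u_{v'}\rangle=-1/n$ for $v\ne v'$.
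Hence
\[
 E_v=J+\frac n{n-1}\,u_vu_v^{\tr},\qquad
 E_aE_bE_cE_a=J-\frac n{(n-1)^4}\,u_au_a^{\tr}.
\]
The segment from $E_a$ to $E_aE_bE_cE_a$ lies in $\PP_4(G)$, so
\begin{equation}\label{eq:one-direction}
 J\pm n^{-3}u_au_a^{\tr}\in\PP_4(G).
\end{equation}

Since $G$ is connected, we can number its vertices $1,\ldots,n$ so that $a=1$
and each set $[i]=\{1,\ldots,i\}$ is connected. Put $w_0=0$ and
\[
 w_i=A_{[i]}u_1=\frac{u_1+\cdots+u_i}{i}\qquad(1\le i\le n).
\]
Multiplying \eqref{eq:one-direction} by $A_{[i]}$ on the left and by $A_{[j]}$
on the right gives $J\pm n^{-3}w_iw_j^{\tr}\in\PP_6(G)$. By convexity,
\begin{equation}\label{eq:all-directions}
 J+\sum_{i,j}\gamma_{ij}\,w_iw_j^{\tr}\in\PP_6(G)
 \qquad\text{whenever}\qquad\sum_{i,j}|\gamma_{ij}|\le n^{-3}.
\end{equation}

Now let $X=M-J$. Since $XJ=JX=0$,
\[
 X=(I-J)X(I-J)=\sum_{i,j}X_{ij}\,u_iu_j^{\tr}.
\]
Substituting $u_i=iw_i-(i-1)w_{i-1}$ expresses $X$ as
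$\sum_{i,j}\gamma_{ij}w_iw_j^{\tr}$ with
\[
 \sum_{i,j}|\gamma_{ij}|
 \le\normmax X\sum_{i,j=1}^n(2i-1)(2j-1)=n^4\normmax X\le n^{-3}.
\]
By \eqref{eq:all-directions}, $M\in\PP_6(G)$.
\end{proof}

\section{Paths and a three-term identity}\label{sec:path}

Let $G$ be the path with vertices $1,\ldots,n$ in their natural order. Its
connected sets are the intervals.

\subsection{The identity}

An interval enclosed between two averagings of an overlapping edge can be
exchanged for a smaller interval and a larger one. The formula is reminiscent
of the recursion for the Jones--Wenzl projections~\cite{Wenzl1987}.

\begin{lemma}\label{lem:identity}
Let $T$ be an interval with $k\ge2$ vertices and right endpoint $m<n$, and let
$F=\{m,m+1\}$. Then
\begin{equation}\label{eq:identity}
 A_FA_TA_F=\frac{k-1}{2k}\,A_{T\setminus F}A_F+\frac{k+1}{2k}\,A_{T\cup F}.
\end{equation}
\end{lemma}

\begin{proof}
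Both sides fix the coordinates outside $T\cup F$. Applied to a vector with mean
$\alpha$ on $T\setminus F$ and mean $\beta$ on $F$, the three operators produce
the following values.
\begin{center}
\begin{tabular}{l@{\qquad}c@{\qquad}c}
\toprule
 & on $T\setminus F$ & on $F$\\
\midrule
$A_FA_TA_F$
 & $\dfrac{(k-1)\alpha+\beta}{k}$
 & $\dfrac{(k-1)\alpha+(k+1)\beta}{2k}$\\[10pt]
$A_{T\setminus F}A_F$ & $\alpha$ & $\beta$\\[6pt]
$A_{T\cup F}$
 & $\dfrac{(k-1)\alpha+2\beta}{k+1}$
 & $\dfrac{(k-1)\alpha+2\beta}{k+1}$\\[6pt]
\bottomrule
\end{tabular}
\end{center}
The first row is $(k-1)/(2k)$ times the second plus $(k+1)/(2k)$ times the
third.
\end{proof}

\subsection{The largest vertex}

The \emph{top} of a nonempty strategy is the largest vertex occurring in any of
its terms.

\begin{lemma}\label{lem:top}
The top of a nonempty reduced strategy on a path belongs to exactly one term.
\end{lemma}

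\begin{proof}
Let $\sigma$ be a shortest counterexample, with top $r$. Since windows of
$\sigma$ are reduced, minimality gives $\sigma=(S,\tau,S')$, where $S$ and $S'$
are intervals ending at $r$ and the possibly empty window $\tau$ uses only
vertices below $r$.

One of $S,S'$ is contained in the other. If the smaller one were disjoint from
every term of $\tau$, then by \eqref{eq:rules} it could be deleted without
changing $A_\sigma$. So $\tau$ is nonempty, and its top $m$ satisfies
$\min(S\cap S')\le m<r$. That is,
\[
 F=\{m,m+1\}\subseteq S\cap S'.
\]
By the minimality of $\sigma$, we have $\tau=(\tau_1,T,\tau_2)$, where $T$ ends
at $m$ and $\tau_1,\tau_2$ use only vertices below $m$. Also $k=|T|\ge2$,
because $\sigma$ is reduced.

Put $P=A_{\tau_1}A_S$ and $Q=A_{S'}A_{\tau_2}$. By \eqref{eq:rules}, $A_F$
commutes with $A_{\tau_1}$ and $A_{\tau_2}$ and is absorbed by $A_S$ and
$A_{S'}$. Thus $A_FP=P$ and $QA_F=Q$, and \eqref{eq:identity} yields
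\[
 A_\sigma=QA_TP=QA_FA_TA_FP
 =\frac{k-1}{2k}\,QA_{T\setminus F}P+\frac{k+1}{2k}\,QA_{T\cup F}P.
\]
The two operators on the right come from replacing $T$ in $\sigma$ by the
nonempty intervals $T\setminus F$ and $T\cup F$. Both new strategies have
length $|\sigma|$, and the first has smaller size. This is a reduction of
$\sigma$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:path}]
We show by induction on $r$ that a reduced strategy using only the vertices
$1,\ldots,r$ has length at most $2^{r-1}-1$. For $r=1$ the strategy is empty,
as it has no singleton terms. For $r\ge2$, at most one term contains $r$, by
Lemma~\ref{lem:top}. The other terms form at most two reduced windows on the
vertices $1,\ldots,r-1$. The length is therefore at most
$2(2^{r-2}-1)+1=2^{r-1}-1$.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:path} are now proved.

\end{document}
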